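# Exact orbit classification and networks of periodic orbits in the planar circular restricted five-body problem for C ≤ −4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the orbital structure of the planar circular restricted five-body problem in a disc containing the four primaries, for every mass parameter β > 0 and every Jacobi constant C ≤ −4. The bounded orbits that meet the disc form a hyperbolic set. Up to rotation, they correspond one-to-one to the sequences of five symbols, and almost every other orbit that meets the disc escapes. This gives all the symmetric and non-symmetric periodic orbits of the region, together with their exact numbers. All are horizontally unstable, and their families never bifurcate. On each horizontal line of the (x, C) plane, the boundary of the escape basin in this region has dimension d strictly between 0 and 1, and d = log 5/(log β + O(1)) as β → ∞.

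## 1. Introduction

A test particle moving among several rotating primaries may stay bounded, escape, or hit one of them. A basic problem of celestial mechanics is to decide which initial conditions lead to each outcome, and to find the periodic orbits around which the bounded motion is organized.

For the five-body model of Ollöngren [1], Zotos and Papadakis [2] studied both questions numerically, for −6 ≤ C ≤ 6 and mainly for four values of β. They mapped the basins on the (x, C) plane and reported an exponential decrease of their fractal dimension with β. They also computed symmetric periodic orbits of multiplicity up to ten, and ten non-symmetric families.

The rigorous theory is most complete for fixed centres. Bolotin [3] used a branched covering to prove non-integrability for three or more centres, and also treated gyroscopic forces. Klein and Knauf [4] exploited the negative curvature of the Jacobi metric on such a covering to code all bounded orbits at positive energy. Knauf [5] obtained the spatial analogue, with dimension estimates, at high energy.

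For rotating primaries, the results known to us construct particular sets of orbits. Bolotin and MacKay [6] found hyperbolic sets that shadow collision chains when the masses hit are small. Soave [7] obtained symbolic dynamics for slowly rotating centres. Orbits near parabolic infinity are studied in [8, 9], and Chen and Yu [10] find symmetric solutions by minimization. These works do not show that the orbits found are the only ones.

In the present work we prove such a completeness statement, on an explicit range of C and with no restriction on β. The geometric framework is that of [3, 4], and the passage from words to minimizing geodesics goes back to Morse [11]. The obstacle is that the Coriolis force destroys the sign of the curvature. The main new ingredient is an inequality, Lemma 3, that replaces negative curvature and holds for all masses. No numerical integration is used.

Section 2 describes the model and its regularization. Section 3 contains the orbit classification and the results on fractality. Section 4 treats the periodic orbits, and Section 5 gives the conclusions.

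## 2. Properties of the dynamical model

### 2.1 Equations of motion

Three equal primaries form an equilateral triangle, and a fourth, β times as massive, lies at its centre. If (x, y) are the coordinates of [2], put $z=re^{i\theta}=\sqrt3\,(x+iy)$. The primaries are then at 0 and at the cube roots of unity $a_j$, and

$$\ddot z+2i\dot z=z+\nabla V,\qquad V=\frac{\mu_0}{r}+\sum_{j=1}^3\frac{m}{|z-a_j|},\qquad m=\frac{\sqrt3}{1+\sqrt3\beta},\quad \mu_0=1-\frac m{\sqrt3}.$$

With C normalized as in [2], the Jacobi integral reads

$$W:=v^2=|\dot z|^2=2E+r^2+2V,\qquad E=-\tfrac32C .$$

**Throughout, β > 0 and C ≤ −4, so that E ≥ 6.** We work in the disc $\mathbb D=\{r\le R\}$, $R=5/3$, whose radius is about 0.962 in the units of [2]. The equations are invariant under rotation by 2π/3, and under three reflections combined with time reversal.

The first lemma is of a type known for regular polygons [12]. Put

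$$S_\pm(r)=\frac1{|r\mp1|}+\frac{2}{\sqrt{r^2\pm r+1}},\qquad V_\pm=\frac{\mu_0}r+mS_\pm .$$

**Lemma 1.** *We have $V_-\le V\le V_+\le\max\{1/r,\sqrt3S_+\}$. For $r>1$, moreover, $\partial_rV\ge V_+'$ and $V_+-V_-$ is decreasing.*

*Proof.* The numbers $t_j=\cos(\theta-2\pi j/3)$ are the roots of $4t^3-3t=\cos3\theta$. Hence the derivative of $\sum\varphi(t_j)$ with respect to $\cos 3\theta$ is one quarter of the second divided difference of $\varphi'$. It is positive whenever $\varphi'''>0$.

This applies to $\varphi=(r^2+1-2rt)^{-1/2}$ and, for $r>1$, to $-r\partial_r\varphi=\frac12\left(\varphi+(r^2-1)\varphi^3\right)$. So $V$, and for $r>1$ also $-r\partial_rV$, is largest at θ = 0 and smallest at θ = π/3. Finally, $V_+$ is a convex combination of $1/r$ and $\sqrt3S_+$. ∎

### 2.2 Regularization

Put $z=\zeta^2$ and $N=\{|\zeta|^2\le R\}$. The peripheral primaries give six points $b_k=e^{i\pi k/3}$, $k\in\mathbb Z_6$. Cut N radially from each $b_k$ to the boundary.

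Let G be the group generated by six involutions $\iota_k$ with no other relations. Take one copy of the cut disc for each $w\in G$, and glue the copies $w$ and $w\iota_k$ crosswise along the k-th cut. The result is a simply connected surface X.

Each glued cut is a compact arc that separates X. We call it a *wall of colour k*. The copies and the walls are the vertices and edges of a tree, with one edge of each colour at every vertex. The *ends* of X are the ends of this tree.

The map $X\to\mathbb D$ is a Levi-Civita map at every point above a primary. Its deck group Γ is generated by G and $\zeta\mapsto-\zeta$. The rotations and reflections lift to X and act on the colours by $k\mapsto l\pm k$.

The Jacobi metric $W|dz|^2$ and the form $\alpha=r^2d\theta$ lift analytically to X, and $r<v$. By the Maupertuis principle, the orbits are the geodesics of the Finsler metric

$$F=\sqrt W\,|dz|+\alpha .$$

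From now on, "geodesic" refers to F, and orbits are continued through collisions. The regularized energy level above $\mathbb D$ is the unit tangent bundle of X modulo Γ, a compact connected three-manifold with boundary.

Let σ be the Jacobi arclength, $d\sigma=W\,dt$, and let primes along an orbit denote $d/d\sigma$. In the Jacobi metric an orbit has geodesic curvature $k_g=-2/W$. Its normal variations ξ therefore satisfy [13]

$$\xi''+K\xi=0,\qquad K=-\frac{\Delta\log W}{2W}+k_g^2-\partial_nk_g,\tag{1}$$

where $n=i\dot z/W$ is the unit normal and Δ is the planar Laplacian.

Write $g=\nabla V$, and let $p=\dot z+iz$ be the inertial velocity. Substituting $\nabla W=2(z+g)$ and $\Delta W=4+2\Delta V$ in (1) gives

$$W^3K=2|g-ip|^2-W\Delta V.\tag{2}$$

If the masses $\mu_j$ are at distances $r_j$ from the particle, then $\Delta V=\sum\mu_j/r_j^3$. The Cauchy–Schwarz inequality thus gives

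$$|g|^2\le V\Delta V.\tag{3}$$

## 3. Orbit classification

### 3.1 Escaping orbits

**Lemma 2.** *An orbit tangent to the circle $r=R$ has $\ddot r>0$ there. If $r=R$ and $\dot r\ge0$, then r increases to infinity from that moment on. The same holds in backward time.*

*Proof.* Put $J_0^2=2R^2V_+(R)$ and $\psi(r)=V_+(r)-J_0^2/(2r^2)$. For $r\ge R$, the derivative of $r^2/(r-1)$ is at least −5/4, and that of $2r^2/\sqrt{r^2+r+1}$ is at least 10/7. So $r^2V_+$ has positive derivative. Hence $\psi(R)=0$, $\psi'(R)>0$, and $\psi>0$ for $r>R$.

We have $S_+(R)=33/14$ and $S_-(R)=3/8+6/\sqrt{19}$. By Lemma 1, $J_0<4.77$, and $V_+-V<1.05$ for $r\ge R$. Therefore $E-(V_+-V)>J_0$.

The angular momentum $J=r^2(\dot\theta+1)$ satisfies

$$\ddot r=\frac{J^2}{r^3}+\partial_rV,\qquad \frac{\dot r^2}2+\frac{J^2}{2r^2}-J=E+V.$$

Wherever $r\ge R$ and $\dot r^2=2\psi$, the second relation gives $J^2/(2r^2)-J>J_0^2/(2r^2)+J_0$. Thus $|J|>J_0$, and $\ddot r>J_0^2/r^3+V_+'=\psi'$.

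At $r=R$ this is the first claim. It also shows that the region $r\ge R$, $\dot r\ge\sqrt{2\psi}$ is forward invariant, and that r increases to infinity there. Reversibility gives the last claim. ∎

### 3.2 The instability inequality

The function K is not everywhere negative. What we shall use instead is a positive strict supersolution of (1).

**Lemma 3.** *Let $f=\sqrt{4-r^2}$. There is $c>0$ such that $f''+Kf\le-cf$ along every geodesic of X.*

*Proof.* Put $\Phi=W^2(f''/f+K)$, $s=\langle z,p\rangle=r\dot r$, and $A=2E+r^2=W-2V$. Then

$$\frac{f'}f=-\frac{s}{f^2W},\qquad \dot s=|p|^2+\langle z,g\rangle,\qquad \dot W=2s+2\langle g,\dot z\rangle .$$

Together with (2), these give

$$\Phi=-\Big(\frac{|p|^2}{f^2}+\frac{s^2}{f^4}\Big)\Big(1-\frac{2f^2}W\Big)+\langle Y,g\rangle+\frac{2|g|^2}W-\Delta V,\qquad Y=\frac{2s\dot z/W-z}{f^2}-\frac{4ip}W.$$

The vector $2s\dot z/W-z$ is a mirror image of z, so $|Y|\le\kappa:=r/f^2+4|p|/W$. Using (3) and $W>2f^2$, we obtain

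$$\Phi\le-|p|^2\Big(\frac1{f^2}-\frac2W\Big)+\kappa\sqrt{V\Delta V}-\frac AW\Delta V.\tag{4}$$

The last two terms sum to at most $\kappa^2VW/(4A)$. Expanding $\kappa^2$ and using $2/W+4V/(AW)=2/A$, we find

$$\frac{Af^2}{|p|^2}\,\Phi\le-(A-2f^2)+rV\Big[\frac2{|p|}+\frac{rW}{4f^2|p|^2}\Big].$$

Now $A-2f^2\ge4+3r^2$ and $|p|\ge v-r$. After replacing $|p|$ by $v-r$, the bracket is decreasing in v. Hence $\Phi<0$ whenever

$$rH<4+3r^2,\qquad H(r,V)=V\Big[\frac2{v_0-r}+\frac{r\,v_0^2}{4(4-r^2)(v_0-r)^2}\Big],\quad v_0=\sqrt{12+r^2+2V}.\tag{5}$$

The function H increases with r, because $v_0-r$ decreases and $r/v_0$ increases. It also increases with V, as logarithmic differentiation shows, using $v_0>2r$ and $v_0^2>2V$.

*Case 1: $V\le10$.* Since $4+3r^2\ge4\sqrt3\,r$, it suffices to have $H<6.9$. In the last three rows below, the bound on V is Lemma 1 at the left endpoint. In each row, H is evaluated at the right endpoint and at the bound on V.

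| Range of r | Bound on V | Bound on H |
|---|---|---|
| [0, 1.25] | 10 | 6.49 |
| [1.25, 1.4] | 8.71 | 6.81 |
| [1.4, 1.55] | 6 | 6.33 |
| [1.55, 5/3] | 4.71 | 6.57 |

The table also shows that $V>10$ forces $r<1.25$.

*Case 2: $V>10$ and $r\le3/4$.* Lemma 1 gives $rV<7$. Since $v_0\ge\sqrt{32}$, the bracket in (5) is less than 0.49. So $rH<4$.

*Case 3: $V>10$ and $3/4<r<1.25$.* Let ρ be the distance to the nearest peripheral primary. The other two are at distances at least $\sqrt{r^2-r+1}$ and $\sqrt{r^2+r+1}$. Hence $V-m/\rho<3.1$, and so $\rho<0.252$.

The other two are then at distance at least 1.48, which improves the bound to $V-m/\rho<2.35$. Consequently $\Delta V\ge m/\rho^3\ge(V-2.35)^3/3$.

The resulting lower bound for $(A/W)\sqrt{\Delta V/V}$ increases with A and V. Evaluating it at $A=12.5$, $V=10$, we get

$$\frac AW\sqrt{\frac{\Delta V}V}>1.48,\qquad\text{while}\qquad \kappa\le\frac{r}{f^2}+\frac4v+\frac{4r}{W}<1.38 .$$

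So $\Phi<0$ by (4).

*Collisions.* At a primary of mass $\mu\le\sqrt3$, inequality (4) gives $\limsup\Phi/W^2\le\frac1{12\mu}-\frac{12}{8\mu^2}<0$.

Thus $f''/f+K$ is continuous and negative on the compact regularized energy level, and the lemma follows. ∎

Below, c and B denote small and large positive constants, which may change from line to line.

**Lemma 4.**

(a) *A nonzero solution of (1) with $\xi(0)=0$ has no other zero. For some $\nu>0$ and all $0<\sigma_1<\sigma_2$, it satisfies $|\xi(\sigma_1)|\le Be^{-\nu(\sigma_2-\sigma_1)}|\xi(\sigma_2)|$. The same holds backwards.*

(b) *Every compact invariant set above $\mathbb D$ is hyperbolic. Along its unstable direction, ξ has no zero and $|\xi|/f$ increases.*

*Proof.* Put $\xi=f\eta$ and $h=-(f''/f+K)\ge c$. Then $(f^2\eta')'=hf^2\eta$.

(a) Since $1<f\le2$, the function $\chi=f^2\eta'/\eta$ satisfies $\chi'\ge c-\chi^2$, and $\chi(0^+)=+\infty$. So $\chi\ge\sqrt c$, and $|\eta|$ grows at an exponential rate of at least $\sqrt c/4$.

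(b) The expression $q=f^2\eta\eta'$ is a nondegenerate quadratic form in $(\xi,\xi')$. Its derivative $q'=f^2(\eta'^2+h\eta^2)$ is positive definite. By the criterion of Lewowicz and Wojtkowski [14], a compact invariant set is hyperbolic if its variations modulo the flow direction carry such a form. On the unstable direction, $q\to0$ as $\sigma\to-\infty$, so $q>0$. ∎

### 3.3 Bounded orbits

Call a geodesic *complete* if it stays in X for all time.

**Lemma 5.** *Two interior points of X are joined by exactly one geodesic, and it minimizes F-length. Every complete geodesic joins two distinct ends, and every ordered pair of distinct ends is joined by exactly one complete geodesic. If interior points or ends $x_n,y_n$ converge to distinct ends, then the geodesics from $x_n$ to $y_n$ converge to the one joining those ends.*

*Proof.* *Points.* Fix an interior point x, and consider $\exp_x$ on the closed star-shaped set where it takes values in X. By Lemma 2, geodesics from x leave X transversally, so $\exp_x$ sends boundary to boundary and interior to interior. By Lemma 4(a), it is a local diffeomorphism.

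By the Gauss lemma, along the lift of a path the norm of the lifted vector grows by at most the F-length of the path. Lifts therefore stay bounded and exist along the whole path. So $\exp_x$ is a covering, and it is bijective because X is simply connected. The same inequality shows that geodesics minimize.

*Existence for ends.* The walls have bounded length. Hence a geodesic that meets a wall twice does so within a bounded length. Each half of a complete geodesic therefore tends to an end, and the two ends differ.

Conversely, let $\Pi_j$, $j\in\mathbb Z$, be the successive walls separating two given ends, and let $x_n,y_n$ tend to those ends. For large n, the geodesic from $x_n$ to $y_n$ meets $\Pi_0$, and it meets $\Pi_j$ within length $B(|j|+1)$ of $\Pi_0$. Thus every subsequence has a further subsequence converging to a complete geodesic with the given ends.

*Uniqueness for ends.* Let $\gamma_0,\gamma_1$ have the same ends. Let $\tilde\gamma_n$ be the geodesic from a point of $\gamma_0\cap\Pi_{-n}$ to a point of $\gamma_1\cap\Pi_n$. Sliding its terminal point along $\Pi_n$ deforms it into a piece of $\gamma_0$, through geodesics with a common starting point.

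Parametrize these geodesics by F-length. Their variation is then tangent to the F-spheres, so its size is comparable to $|\xi|$. By Lemma 4(a), any fixed point of $\gamma_0$ lies within $o(1)$ of a point of $\tilde\gamma_n$.

Now slide the starting point along $\Pi_{-n}$ instead. The backward estimate puts that point of $\tilde\gamma_n$ within $o(1)$ of $\gamma_1$. Hence $\gamma_0=\gamma_1$. The convergence statement follows from uniqueness. ∎

A complete geodesic thus has a sequence of colours $k_n\in\mathbb Z_6$, with $k_{n+1}\ne k_n$, which belong to the walls separating its ends. Its *code* is

$$\delta_n=k_{n+1}-k_n\in\{1,2,3,4,5\}.$$

**Theorem 1.** *Let β > 0 and C ≤ −4.*

(i) *An orbit that leaves $\mathbb D$, in either time direction, escapes to infinity without returning.*

(ii) *The orbits that stay in $\mathbb D$ for all time form a hyperbolic basic set Λ. Up to rotation by multiples of 2π/3, they correspond one-to-one to the sequences in $\{1,\dots,5\}^{\mathbb Z}$, taken up to shift.*

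(iii) *Every other orbit meeting $\mathbb D$ either escapes in both time directions, or escapes in one and approaches Λ in the other. The second kind has measure zero, as does Λ. In particular, no stability island meets $\mathbb D$.*

*Proof.* Part (i) is Lemma 2.

By Lemma 5, complete geodesics modulo G correspond to colour sequences up to shift. The map $\zeta\mapsto-\zeta$ adds 3 to all colours. An orbit is therefore determined exactly by the sequence $(k_n \bmod 3,\ \delta_n)$, up to shift. The rotation by 2π/3 adds 1 to all colours, which gives the correspondence in (ii).

The set Λ is compact, locally maximal by Lemma 2, and hyperbolic by Lemma 4. By the convergence statement of Lemma 5, periodic sequences give a dense set of periodic orbits, and a sequence containing every finite colour word gives a dense orbit. So Λ is a basic set.

A half-orbit that stays in $\mathbb D$ has its limit set in Λ. The flow preserves volume on a connected manifold that contains escaping orbits, so Λ is not an attractor in either time direction. Its stable and unstable sets then have measure zero, by the theorem of Bowen and Ruelle [15]. ∎

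### 3.4 The (x, C) plane

We use the following facts about a basic set of a smooth three-dimensional flow [15, 16]. Let $\lambda_\gamma$ be the unstable multiplier of a periodic orbit γ, and let d be the abscissa of convergence of $\sum_\gamma|\lambda_\gamma|^{-s}$. A curve transverse to the local stable lamination meets it, near each point of intersection, in a set of Hausdorff and box dimension d. Moreover, $d<1$ unless the set is an attractor.

We write $d=d(\beta,C)$ for this number in the case of Λ. By Theorem 1, the number of periodic orbits with n walls per period lies between $c\,5^n/n$ and $B\,5^n$. Their lengths are $O(n)$, so their multipliers are at most $e^{Bn}$. Hence $0<d<1$.

Let I be the set of points $x_0$ of the horizontal diameter of $\mathbb D$, with the two primaries removed. As in [2], launch the particle from $x_0$ with $y_0=\dot x_0=0$ and $\dot y_0>0$. Let $\mathcal N\subset I$ be the set of points whose orbits do not escape.

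**Theorem 2.** *The set $\mathcal N$ is nonempty, has no isolated points, and is the boundary in I of the escaping set. Its Hausdorff and box dimensions equal d. For each of the four primaries, the points of I leading to collision with it form a countable set whose closure contains $\mathcal N$.*

*Proof.* Let τ be a reflection of X, and call its fixed curve a *mirror*. It preserves the Jacobi metric and changes the sign of α, so it maps geodesics to reversed geodesics.

By Lemma 5, the geodesic from τx to x is symmetric, for any interior point or end $x\ne\tau x$. It crosses the mirror once, at a right angle. Conversely, every initial condition in I gives a symmetric geodesic, and those in $\mathcal N$ belong to Λ.

*The set is nonempty.* Take the complete geodesic γ with code $\delta_n\equiv5$ that enters a given copy of N through wall 2 and leaves it through wall 1. It is symmetric in the imaginary diameter ℓ of that copy. It crosses ℓ once, at some $\zeta=it$, towards $\operatorname{Re}\zeta>0$. If $t>0$, then $\dot z=2\zeta\dot\zeta$ gives $\dot y_0>0$, as required.

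Suppose $t\le0$. Let M be the mirror containing the segment from $b_3$ to $b_0$, oriented in that direction. Both ends of γ lie to the left of M. Just after crossing ℓ, however, γ lies to the right of M. For $t=0$ this holds because M is a Jacobi geodesic, while $k_g<0$ away from the primaries.

So γ contains an arc to the right of M that joins a point of M to a later one. With its chord along M, this arc encloses a region counterclockwise. Since α vanishes along M and $d\alpha$ is a positive multiple of the area form in the z-plane, $\int\alpha>0$ on the arc. Its mirror image has the same endpoints and smaller F-length. This contradicts Lemma 5.

*Accumulation.* Let a point of $\mathcal N$ give the geodesic with ends τω and ω. Choose $x_n\to\omega$, either among the other ends or among the lifts of a prescribed primary. The symmetric geodesics from $\tau x_n$ to $x_n$ converge to the given one, and so do their crossings with the mirror.

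The first choice shows that $\mathcal N$ has no isolated points. The second gives the statement on closures. The collision set is countable because a mirror and a lift of a primary determine at most one symmetric geodesic.

*Dimension.* On the regularized level, the closure of I consists of three compact smooth arcs fixed by the reversing symmetry. That symmetry reverses the flow direction and exchanges the stable and unstable directions. So the arcs are transverse to the stable lamination at points of Λ.

The coordinate $x_0$ is Lipschitz on these arcs and locally bi-Lipschitz on I. Both dimensions of $\mathcal N$ therefore equal d. Since the escaping set is open and $d<1$, its boundary is $\mathcal N$. ∎

### 3.5 Influence of the mass parameter on the fractality

**Theorem 3.** *As β → ∞, uniformly for C in compact subsets of $(-\infty,-4]$,*

$$d(\beta,C)=\frac{\log5}{\log\beta+O(1)} .$$

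*Proof.* We have $m\sim1/\beta$. By the count of periodic orbits in Section 3.4, it suffices to prove

$$(c/m)^n\le|\lambda_\gamma|\le(B/m)^n\tag{6}$$

for every periodic orbit with n walls per period, with constants independent of m. Exponents of order $\log(1/m)$ are familiar from [6]. Here the bounds are needed for every periodic orbit of Λ.

*Step 1: the limit orbits.* For $m=0$, the metric F is smooth on N, and the proofs of Lemmas 2–4 still apply. Thus $b_k$ is joined to $b_{k+\delta}$ by a unique geodesic arc, which is minimizing.

In this limit $\dot s=|p|^2-1/r>0$, because $|p|^2+2r|p|\ge12+2/r$. Each arc therefore lies inside the unit circle and meets it transversally at both endpoints.

For any ε > 0 and small m, we still have $\dot s>0$ on $1+\varepsilon\le r\le R$. So Λ lies in $r<1+\varepsilon$.

The F-length of a fixed piecewise smooth path converges as $m\to0$, and $W\ge\mu_0W|_{m=0}$. Hence any limit of complete geodesics is minimizing for $m=0$. It lies above $|\zeta|\le1$, so it can cross a wall only at the branch point. It is therefore a chain of the arcs just described.

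By compactness, the convergence is uniform over Λ, and it is $C^1$ away from the points $b_k$. Fix a small $\rho_0$, and let ρ be the distance to the nearest peripheral primary. For small m, each wall then corresponds to one *passage* through $\rho\le\rho_0$.

A passage begins with $\dot r\ge c$ and ends with $\dot r\le-c$, where c does not depend on $\rho_0$. Between passages, K is bounded and the length is bounded above and below.

*Step 2: one passage.* In a passage, $12\le W-2m/\rho\le B$, and

$$\frac{d}{dt}(\rho\dot\rho)=W-\frac m\rho+O(\rho v)\ge \frac W3 .$$

Put σ = 0 at the closest approach. Then

$$|\sigma|/3\le\rho|\dot\rho|\le\rho v\le B(\rho+m).\tag{7}$$

Suppose that $\rho\ge Lm$ throughout the passage, with $L\ge1$. By (7), the velocity changes by at most $\int(m/\rho^2+B)\,d\sigma\le B/L+B\rho_0$. For large L and small $\rho_0$, this contradicts the change in $\dot r$. Hence every passage reaches $\rho<Lm$, with L fixed.

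By (2),

$$-W^3K=\frac m{\rho^3}\Big(W-\frac{2m}\rho+O(\rho v)\Big)+O(W).$$

Here ρv is small and W is comparable to $(\rho+m)/\rho$. It follows that

$$\frac{c\,m}{(\rho+m)^3}-B\le-K\le\frac{B\,m}{(\rho+m)^3}+B.\tag{8}$$

*Step 3: the upper bound.* By (7) and (8), over one passage

$$\int(m+|\sigma|)\,|K|\,d\sigma\le B .$$

Let $|\xi|+|\xi'|\le1$ at the entrance, and write (1) in the integral form

$$\xi(\sigma)=\text{(linear term)}-\int^\sigma(\sigma-\sigma_1)K\xi\,d\sigma_1 .$$

For σ ≤ 0 we have $\sigma-\sigma_1\le|\sigma_1|$. Gronwall's inequality then gives $|\xi|\le B$, and hence $|\xi'(0)|\le B/m$.

For σ ≥ 0, Gronwall's inequality applied to $|\xi|/(m+\sigma)$ gives $|\xi|\le B(m+\sigma)/m$, and hence $|\xi'|\le B/m$. The transition matrix of a passage thus has norm at most $B/m$. This proves the upper bound in (6).

*Step 4: the lower bound.* Take the unstable solution $\xi>0$, and put $U=\xi'/\xi$. By Lemma 4(b), $U\ge f'/f\ge-B$.

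On its way out, the orbit spends length at least cm in $Lm\le\rho\le2Lm$. There $-K\ge c/m^2$, by (8). Since $U'=-K-U^2$, the function U reaches a value of at least $c/m$.

Because $K\le B$ everywhere, Sturm comparison shows that ξ is then multiplied by at least $c/m$ within a fixed short length, before the next passage. Elsewhere $\xi/f$ increases. This proves the lower bound in (6). ∎

By Marstrand's slicing theorem [17], the boundary of the escape basin in the strip $-6\le C\le-4$ has Hausdorff dimension at least

$$1+\frac{\log5}{\log\beta+O(1)} .$$

Its excess over 1 therefore cannot decay exponentially in β, or even as a power. The decrease reported in [2] was measured at finite resolution and with a fixed close-encounter radius. Step 2 shows that any fixed radius removes all of Λ once β is large.

## 4. The networks of periodic orbits

### 4.1 Families and their stability

A *necklace* of length n is a word of n symbols from {1, …, 5}, taken up to cyclic permutation. It is *primitive* if it is not a repetition of a shorter word.

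**Theorem 4.** *For β > 0 and C ≤ −4, the periodic orbits meeting $\mathbb D$ correspond, up to rotation, one-to-one to the primitive necklaces. A necklace gives three rotated orbits if the sum of its symbols is divisible by 3, and one rotation-invariant orbit otherwise.*

*Each orbit belongs to a family that is an analytic graph over the whole domain β > 0, C ≤ −4. Its horizontal stability index satisfies $S_h>1$ throughout.*

*Proof.* By Lemma 2, a periodic orbit meeting $\mathbb D$ lies in Λ. By uniqueness in Lemma 5, an orbit of Λ is periodic exactly when its code is periodic.

A shift by one primitive period adds the sum of the symbols to the colours. The three choices of $k_0 \bmod 3$ therefore give distinct orbits precisely when that sum is divisible by 3.

By Lemma 4(b), the orbit is hyperbolic and its unstable solution ξ never changes sign. Since Γ preserves orientation, the multiplier is positive. So $\lambda>1$ and $S_h=\frac12(\lambda+\lambda^{-1})>1$.

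The implicit function theorem continues the regularized orbit analytically in (β, C), with the same code. By uniqueness, these local continuations form one global family. ∎

The region thus contains no horizontal-critical orbit, no fold of a characteristic curve in C, and no planar bifurcation.

### 4.2 Symmetric and non-symmetric periodic orbits

Here an orbit is called *symmetric* if it is symmetric about at least one of the three axes, and *totally non-symmetric* otherwise. Let μ denote the Möbius function.

**Theorem 5.** *A periodic orbit meeting $\mathbb D$ is symmetric if and only if its necklace equals its own reversal. Up to rotation, the number of all orbits and the number of symmetric orbits with necklace length n are*

$$T_n=\frac1n\sum_{j\mid n}\mu(j)\,5^{n/j},\qquad T_n^{\rm sym}=\sum_{j\mid n}\mu(j)\,Q_{n/j},$$

*where $Q_l=5^{(l+1)/2}$ for odd l and $Q_l=3\cdot5^{l/2}$ for even l.*

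*At each fixed (β, C), only $O(5^{n/2})$ of these orbits contain a collision. The number that are both collision-free and totally non-symmetric is therefore $5^n/n+O(5^{n/2})$.*

| n | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| All | 5 | 10 | 40 | 150 | 624 | 2580 |
| Symmetric | 5 | 10 | 20 | 60 | 120 | 340 |
| Totally non-symmetric | 0 | 0 | 20 | 90 | 504 | 2240 |

*Proof.* A reflection with time reversal sends $k_n$ to $l-k_{-n}$, and hence $\delta_n$ to $\delta_{-n-1}$. It thus reverses the necklace.

If the necklace is unchanged, the reflected orbit is a rotated copy of the original, by Theorem 4. The orbit is then invariant under one of the three reflections. The converse is immediate.

The number $Q_l$ is the classical count of necklaces of length l that equal their reversal. Both formulas follow by Möbius inversion.

It remains to count collision orbits. After a rotation, such an orbit has a lift through a point b that is either the centre or the point $b_0$ of one fixed copy of N. Excursions beyond a wall have bounded length. The line of the orbit in the tree therefore passes within a bounded distance L of that copy.

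Put $l=\lceil n/2\rceil+L+1$, and record the two walls at depth l beyond which the ends of the lift lie. This pair of walls determines n consecutive symbols, and hence the necklace.

By Lemma 5, geodesic rays from b do not meet again. Their initial directions thus have the same cyclic order as their ends. Among the directions of complete geodesics through b, each wall is therefore recorded as the forward wall on a cyclic interval. The same holds for the backward wall.

There are $6\cdot5^{l-1}$ walls at depth l. The two partitions into intervals have a common refinement with at most $12\cdot5^{l-1}$ pieces. So only $O(5^{n/2})$ pairs occur. ∎

## 5. Concluding remarks

For every β > 0 and C ≤ −4, we have classified all orbits that enter the disc $\mathbb D$. This range contains the band $-6\le C\le-4$ of the diagrams in [2] and all the levels below it. The main conclusions are the following.

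1. Bounded motion meeting the disc is uniformly hyperbolic and is described exactly by five symbols. Almost every orbit that enters the disc escapes.
2. The basin boundary is fractal for every mass parameter, and collision orbits with each primary approach all of its points. Its dimension on a line of constant C is asymptotic to $\log5/\log\beta$.
3. The periodic network consists of unstable analytic families, counted exactly by necklaces. Most long orbits have no axis of symmetry. In this range they cannot be found by bifurcation from symmetric families.

Lemmas 1–4 remain valid for β = 0. With three cuts in the z-disc in place of six in the ζ-disc, the proof of Theorem 1 gives a two-symbol coding for the equilateral restricted four-body problem with equal masses.

We have not treated vertical stability, or orbits that never enter $\mathbb D$. We also do not claim that the threshold −4 is optimal, although the stability islands found near the primaries in [2] indicate that some bound on C is necessary. Finding the sharp threshold as a function of β remains open.
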